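# Certified Design of Posterior Analyses at the Cost of One Sample Size

Claude

*Autonomous unpublished manuscript*

## Abstract

The sample size and critical value of a Bayesian study are usually chosen by simulation. Economical methods simulate at two sample sizes and rely on a large-sample proxy for the others. We give a method that needs no proxy. It rests on a finite-sample bound, valid for every model and prior, on how far a posterior can move when observations are added. With prescribed confidence, the method returns a design that meets the targets for power and the type I error rate up to a chosen tolerance, and whose sample size does not exceed the true optimum. This guarantee does not require normality, identifiability, independence or monotone power, and it covers group sequential designs and multiple hypotheses. Under conditions on posterior contraction and on the spread of the posterior probabilities, the whole power curve is obtained to accuracy $\varepsilon$ with about $\varepsilon^{-2}$ posterior evaluations. If the optimum is also well conditioned, finding and certifying it costs $1+o(1)$ times as much as simulating a single sample size. The exponent 2 is optimal, and every method that draws a new data set for each posterior needs order $\varepsilon^{-3}$ evaluations in the worst case.

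## 1 Introduction

Many Bayesian studies declare success when the posterior probability of a hypothesis $H_1$ reaches a critical value $\gamma$. The sample size $n$ and the value $\gamma$ are chosen so that the type I error rate is at most $\alpha$ and power is at least $1-\beta$. These operating characteristics are rarely available in closed form, so they are estimated by computing posteriors for thousands of simulated data sets (Wang and Gelfand, 2002). Repeating this computation for each candidate $n$ is the main expense of design.

Several strategies reduce that expense. Some fit a surrogate model to the simulation output (Wilson et al., 2021; Golchi and Willard, 2023). Others use stochastic root finding, which is consistent when power is monotone in $n$ (Chen, 2026). Hagar and Stevens (2024) showed that a normal proxy for the posterior probability has an asymptotically linear logit, and they used this fact to design studies from simulations at only two sample sizes. Their approach has been extended to clustered and sequential studies (Hagar and Golchi, 2025; Hagar, Golchi and Klein, 2025). Its justification concerns the proxy and requires a Bernstein–von Mises (BvM) theorem. It does not bound the error of the recommended design, and it cannot rule out a smaller feasible sample size.

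We show that a guaranteed solution is available for arbitrary models, and that it is asymptotically no more expensive than simulating the optimal sample size alone. The idea is to follow each simulated data set as it grows, recomputing its posterior mainly when the decision is in danger of changing. There are three conclusions.

1. In every model, our algorithm gives a finite-sample guarantee that holds simultaneously for all sample sizes (Theorem 2). No regularity constants need to be known.
2. Under conditions that do not involve normality, the whole calibrated power curve costs $\varepsilon^{-2}$ evaluations, up to logarithms and a contraction factor that is itself logarithmic in finite-dimensional models (Theorem 3). A well-conditioned optimal design costs $1+o(1)$ times one sample size (Theorem 4).
3. No method improves the exponent 2. Methods based on independent data sets need order $\varepsilon^{-3}$ evaluations, spread over order $\varepsilon^{-2}$ different sample sizes (Theorem 5).

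We borrow multilevel sampling over a parameter from Heinrich (2001) and Giles (2008), random truncation from McLeish (2011) and Rhee and Glynn (2015), and refinement near a threshold from Elfverson et al. (2016) and Haji-Ali et al. (2022). Guaranteed simulation has been studied for power at a fixed sample size (Gandy and Rubin-Delanchy, 2013), for calibration over nuisance parameters under a declared modulus of continuity (Zhao, 2026), and for best-of-$k$ scaling curves (Sarkar and Baichoo, 2026). Our new ingredient is a modulus of continuity in $n$ that is computed from the posterior itself. It tells the algorithm where to refine, and it certifies the sample sizes that are never simulated.

Section 2 introduces notation. Section 3 gives the bound, and Section 4 turns it into an algorithm. Section 5 determines the cost, and Section 6 discusses limitations. All proofs are in the appendices.

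## 2 Preliminaries

The analysis model has parameter $\eta$, prior $\Pi$, and conditional densities $f_\eta(w_i\mid w_1,\dots,w_{i-1})$. The parameter space is arbitrary, and the observations may be dependent. The posterior after $n$ observations is $\Pi_n$.

For $j=0,1$, the data generation process $Q_j$ draws $\eta^+$ from a design prior $\Psi_j$. It then draws a stream $W_1,W_2,\dots$ from conditional densities $f^+$ that depend on $\eta^+$. These need not belong to the analysis model. Factors free of $\eta$, such as covariate densities, may be copied from $f^+$ into $f_\eta$. Our only standing assumption is that the marginal likelihoods are almost surely positive and finite. We write $\mathcal F_n=\sigma(\eta^+,W_1,\dots,W_n)$.

A study of size $n\in\{n_{\min},\dots,n_{\max}\}$ uses $G$ posterior probabilities
$$p_{g,n}=\Pi_{\lceil\tau_g n\rceil}(H_1^g),\qquad 0<\tau_g\le1,\quad g=1,\dots,G.$$
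For $\gamma$ in a finite set $\Gamma\subset[0,1]$, its decision is
$$D_n(\gamma)=\varphi\big(\mathbb I\{p_{1,n}\ge u_1(\gamma)\},\dots,\mathbb I\{p_{G,n}\ge u_G(\gamma)\}\big).$$
Here $\varphi$ is a nondecreasing Boolean function, and each $u_g$ is nondecreasing and 1-Lipschitz. The ordinary design has $G=1$, $\tau_1=1$ and $u_1(\gamma)=\gamma$. Other choices give interim analyses with efficacy and futility boundaries, co-primary endpoints, and familywise error rates.

The type I error rate and power are $F_{0,n}(\gamma)$ and $F_{1,n}(\gamma)$, where $F_{j,n}(\gamma)=E_{Q_j}D_n(\gamma)$. A design $(n,\gamma)$ *meets* $(\alpha,\beta)$ if $F_{0,n}(\gamma)\le\alpha$ and $F_{1,n}(\gamma)\ge1-\beta$. The calibrated critical value, calibrated power and optimal sample size are
$$\gamma_n(\alpha)=\min\{\gamma\in\Gamma:F_{0,n}(\gamma)\le\alpha\},\qquad P_n(\alpha)=F_{1,n}(\gamma_n(\alpha)),$$
$$n^*(\alpha,\beta)=\min\{n:P_n(\alpha)\ge1-\beta\}.$$
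We set $\min\emptyset=\infty$ and $F_{j,n}(\infty)=0$.

Our benchmark is a designer who has been told which sample size to simulate. By the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality (Massart, 1990), an empirical distribution function based on $m$ draws has uniform error above $\varepsilon_0$ with probability at most $2e^{-2m\varepsilon_0^2}$. Since $D_n(\gamma)$ is monotone in $\gamma$, this designer can estimate both $F_{j,n}$ within $\varepsilon_0$, with confidence $1-\delta_0$, from $2m_0$ data sets, where
$$m_0=\left\lceil\frac{\log(4/\delta_0)}{2\varepsilon_0^2}\right\rceil .\tag{1}$$
We call $2m_0$ the cost of one sample size.

## 3 A Bound for the Movement of the Posterior

Let $h^2(a,b)=\int(\sqrt a-\sqrt b)^2$ be the squared Hellinger distance. For $s\le t$, let $f_\eta^{s,t}$ and $f^{+,s,t}$ be the conditional densities of $(W_{s+1},\dots,W_t)$ given the past, and define
$$R(s,t)=\int h^2\big(f_\eta^{s,t},f^{+,s,t}\big)\,\Pi_s(d\eta).$$
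This is a posterior expectation at sample size $s$. It is available during simulation because the designer knows $f^+$. For independent and identically distributed (i.i.d.) data,
$$R(s,t)=2\int\Big[1-\{1-h^2(f_\eta,f^+)/2\}^{t-s}\Big]\Pi_s(d\eta)\le(t-s)\rho_s,$$
where $\rho_s=\int h^2(f_\eta,f^+)\,\Pi_s(d\eta)$.

**Theorem 1.** *For every model, prior and data generation process, and all $s\le s'\le t'\le t$,*

(a) $E\big[\sup_H|\Pi_{s'}(H)-\Pi_s(H)|^2\mid\mathcal F_s\big]\le R(s,t)$;

(b) $E[R(s',t')\mid\mathcal F_s]\le16R(s,t)$.

Theorem 1 is proved in Appendix A. Part (a) is related to Hellinger stability estimates for posteriors (Stuart, 2010), but it needs no bounds on the likelihood. It is also close to sharp. For a normal mean with a flat prior, $\eta^+=0$ and $\Pi_s(\eta>0)=1/2$, the mean squared change in that probability is about $(t-s)/(2\pi s)$ for $t$ near $s$, while $R(s,t)$ is about $(t-s)/(4s)$.

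The bound is small whenever the posterior contracts. The next proposition is a finite-sample form of standard contraction results (Ghosal et al., 2000; Walker, 2004).

**Proposition 1.** *Suppose the data are i.i.d. and the model is covered by $e^{L_0}$ Hellinger balls of radius $\sqrt{L_0/n}$. Suppose also that $\Pi\{\eta:\chi^2(f^+\|f_\eta)\le L_0/n\}\ge e^{-L_0}$ for $\Psi_j$-almost every $\eta^+$. Then, for $0<a<1$,*
$$Q_j\{n\rho_n>16L_0+2\log(n/a^3)+2\}\le2a.$$

For example, $L_0=O(\log n)$ if the parameter set is a bounded subset of $\mathbb R^d$, both divergences are Hölder in $\eta$, and the prior density is bounded below near the design value. Identifiability and nonsingular Fisher information play no role.

## 4 Certified Assessment of Operating Characteristics

We search a window $I_0=\{s_0,\dots,t_0\}$ of sample sizes using a binary tree. The children of an interval are its two halves, whose sizes differ by at most one. Each node $I=\{s,\dots,t\}$ carries a set $\Gamma_I$ of candidate critical values, contained in that of its parent.

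Write $R_g(I)=R(\lceil\tau_gs\rceil,\lceil\tau_gt\rceil)$. One *evaluation* computes $p_{g,s}$ and $R_g(I)$, for $g=1,\dots,G$, on one simulated stream. It requires the same $G$ posteriors as one ordinary simulation repetition. We measure cost in evaluations.

For nonempty $A\subseteq\Gamma$, and with $0/0=0$, define
$$\pi_g(I,A)=\min\left\{1,\frac{R_g(I)}{\operatorname{dist}(p_{g,s},u_g(A))^2}\right\}.$$
Theorem 1(a) and Chebyshev's inequality show that, for $n\in I$ and $\gamma\in A$,
$$Q_j\big(\mathbb I\{p_{g,n}\ge u_g(\gamma)\}\ne\mathbb I\{p_{g,s}\ge u_g(\gamma)\}\mid\mathcal F_{\lceil\tau_gs\rceil}\big)\le\pi_g(I,A).\tag{2}$$
Given a tolerance $\varepsilon$, put
$$z_I(\gamma)=\sum_g\pi_g(I,\{\gamma\}),\qquad x_I=\max\Big\{\varepsilon,\ \max_g\pi_g(I,\Gamma_I)^{1/2}\Big\}.$$
The first quantity controls the operating characteristics across $I$, since (2) gives
$$|F_{j,n}(\gamma)-F_{j,s}(\gamma)|\le E_{Q_j}z_I(\gamma)\qquad(n\in I).\tag{3}$$

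The second quantity determines which streams are followed. Each internal node receives constants $c_j(I)\in(0,1]$. A *replicate* under $Q_j$ consists of one stream and an independent $U\sim\mathcal U(0,1)$. The root is evaluated if $U\le c_j(I_0)$. The children of an evaluated node $I$ are evaluated if $U\le c_j(I)x_I$. Most replicates therefore stop high in the tree.

Inverse probability weights correct for this stopping. Let $I_0\supset\dots\supset I_\ell=I$ be the path to a node at level $\ell\ge1$, with left endpoints $s_0,\dots,s_\ell$. Define
$$q_k=\min_{i\le k}c_j(I_i)x_{I_i},\qquad \omega_k=\mathbb I\{U\le q_k\}/q_k,$$
$$Y_I(\gamma)=\sum_{k=0}^{\ell-1}\omega_k\{D_{s_{k+1}}(\gamma)-D_{s_k}(\gamma)\},\qquad Z_I(\gamma)=\omega_{\ell-1}z_I(\gamma),\qquad X_I=\omega_{\ell-1}x_I.$$
These statistics involve only evaluated nodes.

**Algorithm 1: Calibrated Power Curve**

*Inputs:* $I_0$, a set $\Gamma_{I_0}\subseteq\Gamma$, a level $\alpha$, tolerances $\varepsilon\le\varepsilon_0\le1/3$, and failure probabilities $\delta_0,\delta\le1/3$. Put $\kappa=\varepsilon_0+4\varepsilon$.

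1. For $j=0,1$, let $\hat F_j(\gamma)$ be the average of $D_{s_0}(\gamma)$ over $m_0$ streams from $Q_j$. If $s_0=t_0$, make $I_0$ a leaf with $\hat F_j(I_0,\gamma)=\hat F_j(\gamma)$ and go to Step 4.
2. Let $c_j(I_0)$ be the smaller of 1 and twice the average of $x_{I_0}$ over $\lceil8\varepsilon^{-1}\log(8/\delta)\rceil$ new streams. Give $I_0$ two children, each carrying $\Gamma_{I_0}$.
3. For $\ell=1,2,\dots$, while level $\ell$ has nodes, draw new replicates under each $Q_j$. Use $\lceil8\log(12\cdot4^\ell|\Gamma|/\delta)\rceil$ groups of size $\lceil276G^2\ell/\varepsilon^2\rceil$. Then treat each node $I$ at level $\ell$ as follows.
   - Let $\hat Y_j(\gamma)$, $\hat Z_j(\gamma)$ and $\hat X_j$ be the medians of the group means of $Y_I(\gamma)$, $Z_I(\gamma)$ and $X_I$, for $\gamma\in\Gamma_I$.
   - Set $\hat F_j(I,\gamma)=\hat F_j(\gamma)+\hat Y_j(\gamma)$, $c_j(I)=\min\{1,\hat X_j+\varepsilon\}$ and $r(\gamma)=\varepsilon_0+2\varepsilon+\hat Z_0(\gamma)$.
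   - If $\hat Z_j(\gamma)\le2\varepsilon$ for all $j$ and $\gamma$, make $I$ a leaf.
   - Otherwise, discard each $\gamma$ for which $\hat F_0(I,\gamma)-r(\gamma)>\alpha$, or for which some $\gamma'<\gamma$ in $\Gamma_I$ has $\hat F_0(I,\gamma')+r(\gamma')\le\alpha$. Give $I$ two children carrying the survivors. If none survive, make $I$ a leaf with $\Gamma_I=\emptyset$.
4. For $n$ in a leaf $I$, return $\hat\gamma_n=\min\{\gamma\in\Gamma_I:\hat F_0(I,\gamma)\le\alpha+\kappa\}$ and $\hat P_n=\hat F_1(I,\hat\gamma_n)$. Take $\hat P_n=0$ if $\hat\gamma_n=\infty$.

The algorithm terminates because $z_I=0$ when $I$ is a single point.

**Theorem 2.** *Suppose $\gamma_n(\alpha)\in\Gamma_{I_0}\cup\{\infty\}$ for all $n\in I_0$, as is automatic when $\Gamma_{I_0}=\Gamma$. In every model, there is an event $\mathcal E$ of probability at least $1-\delta_0-\delta$ on which, for all $n\in I_0$,*
$$\hat\gamma_n\le\gamma_n(\alpha),\qquad F_{0,n}(\hat\gamma_n)\le\alpha+2\kappa,\qquad|\hat P_n-F_{1,n}(\hat\gamma_n)|\le\kappa.$$
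*In particular, $P_n(\alpha)-\kappa\le\hat P_n\le P_n(\alpha+2\kappa)+\kappa$.*

Theorem 2 is proved in Appendix B. It concerns the true sampling distributions and the exact decision rule, so it applies to discrete data with sawtooth power curves.

Our proofs use $R$ only through Theorem 1. If a bound $R(s,t)\le L(t-s)/s$ is known to hold surely, its right side satisfies both parts of that theorem and can replace $R$. Only posterior probabilities are then computed.

## 5 The Cost of Certification

### 5.1 Power Curves

The following conditions affect the cost of Algorithm 1 but not its validity. They are imposed for both $j$, all $g$, and all sample sizes in the window, with constants $L,B\ge1$ that the algorithm does not need to know.

- **(C1)** $Q_j\{R_g(I)>L(t-s)/s\}\le\varepsilon/(2G)$ for each interval $I=\{s,\dots,t\}$.
- **(C2)** $Q_j\{|p_{g,n}-u_g(\gamma)|\le y\}\le B(y+\sqrt{L/n})$ for $y\ge0$ and $\gamma\in\Gamma$.
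- **(C3)** $\gamma'-\gamma\le B\{F_{0,n}(\gamma)-F_{0,n}(\gamma')+\sqrt{L/n}\}$ for $\gamma<\gamma'$ in $\Gamma$.

If Proposition 1 applies at the sample sizes involved, then (C1) holds with $L=O(L_0+\log(n_{\max}/\varepsilon))$ for fixed $G$ and $\tau_g$. Condition (C2) prevents posterior probabilities from piling up at a critical value. Condition (C3) makes the type I error rate respond to $\gamma$, and it is vacuous when $\gamma$ is fixed.

For the ordinary design, (C2) and (C3) hold if the law of $p_{1,n}$ is within Kolmogorov distance $O(\sqrt{L/n})$ of a law with a suitable density. That density must be bounded above on a neighbourhood of $[\min\Gamma,\max\Gamma]$, and also bounded below there under $Q_0$. The approximating law need not come from a normal posterior. The term $\sqrt{L/n}$ leaves room for the atoms produced by binary data.

Let $w(A)$ be the diameter of $A$ after its largest element is removed, with $w(A)=0$ if nothing remains. Put
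$$T=(t_0-s_0)/s_0,\qquad\Lambda=\log\{3L(1+T)|\Gamma|/(\varepsilon\delta)\}.$$

**Theorem 3.** *In the setting of Theorem 2, assume (C1)–(C3) and $\varepsilon_0\le\Lambda\varepsilon$. Algorithm 1 uses $2m_0+M$ evaluations, where*
$$E[M\,\mathbb I_{\mathcal E}]\le C\Lambda^6\varepsilon^{-2}\big\{\varepsilon+w(\Gamma_{I_0})+\sqrt{LT}+LT\big\}$$
*and $C$ depends only on $G$ and $B$.*

Theorem 3 is proved in Appendix C. Taking $\varepsilon_0=\varepsilon$ and $\delta_0=\delta$ gives the calibrated power at every $n\in[N,2N]$ for $O(L\Lambda^6\varepsilon^{-2})$ evaluations. This bound depends on $N$ only through $L$.

### 5.2 Optimal Designs

The bound on $M$ is smaller for a narrow window. We can therefore locate the optimum with a coarse run and then certify it with a fine one. Fix $\varepsilon_0$ and $\delta_0$, and split the full range of sample sizes into $K=O(1+\log(n_{\max}/n_{\min}))$ windows with $T\le1$. Put
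$$\varepsilon=\frac{\varepsilon_0}{\log(1/\varepsilon_0)},\qquad\lambda=10\sqrt\varepsilon,\qquad\delta=\frac{\varepsilon\delta_0}{5K},\qquad\kappa=\varepsilon_0+4\varepsilon.$$
We take $\varepsilon_0$ small enough that $2\kappa\le\lambda<\min\{\alpha,\beta,1-\beta\}$.

**Algorithm 2: Optimal Sample Size and Critical Value**

1. Run Algorithm 1 on each window with the full set $\Gamma$, both tolerances equal to $\sqrt\varepsilon$, and both failure probabilities equal to $\delta$. Do this at level $\alpha$ to get $(\hat\gamma_n',\hat P_n')$, and at level $\alpha-\lambda$ to get $(\hat\gamma_n'',\hat P_n'')$.
2. Let $s_0=\min\{n:\hat P'_n\ge1-\beta-\lambda/2\}$. Let $t_0$ be the smaller of $n_{\max}$ and $\min\{n:\hat P''_n\ge1-\beta+\lambda/2\}$. Put $I_0=\{s_0,\dots,t_0\}$ and
$$\Gamma_{I_0}=\Gamma\cap\Big[\min_{n\in I_0}\hat\gamma'_n,\ \max_{n\in I_0}\hat\gamma''_n\Big].$$
3. Run Algorithm 1 with $I_0,\Gamma_{I_0},\alpha,\varepsilon_0,\varepsilon,\delta_0,\delta$. Return $\hat n=\min\{n:\hat P_n\ge1-\beta-\kappa\}$ and $\hat\gamma_{\hat n}$. Return no design if $I_0$, $\Gamma_{I_0}$ or this last set is empty.

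The sensitivity of the optimum to the targets is measured by
$$T_*=\frac{n^*(\alpha-\lambda,\beta-\lambda)}{n^*(\alpha+\lambda,\beta+\lambda)}-1.$$

**Theorem 4.** *In every model, the following holds on an event $\mathcal E_*$ of probability at least $1-(1+\varepsilon)\delta_0$. Any returned design meets $(\alpha+2\kappa,\beta+2\kappa)$. If $n^*(\alpha,\beta)<\infty$, then a design is returned and $s_0\le\hat n\le n^*(\alpha,\beta)\le t_0$.*

*Suppose also that (C1)–(C3) hold on the full range and that $n^*(\alpha-\lambda,\beta-\lambda)<\infty$. Then Algorithm 2 uses $2m_0+M_*$ evaluations, where*
$$E[M_*\mathbb I_{\mathcal E_*}]\le C\Lambda_*^6\varepsilon^{-2}\big\{KL\varepsilon+\sqrt\varepsilon+\sqrt{LT_*}+LT_*\big\}.$$
*Here $\Lambda_*=\log\{3KL(1+T_*)|\Gamma|/(\varepsilon\delta_0)\}$, and $C$ depends only on $G$ and $B$.*

*In particular, let $\varepsilon_0\to0$ with $G$ and $B$ fixed. Suppose that $K$, $L$, $\log|\Gamma|$ and $\log(1/\delta_0)$ are at most powers of $\log(1/\varepsilon_0)$, and that $T_*\le\varepsilon_0^c$ for some $c>0$. Then $\kappa=(1+o(1))\varepsilon_0$, and with probability at least $1-\delta_0-o(1)$ the total cost is*
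$$(1+o(1))\,2m_0.$$

Theorem 4 is also proved in Appendix C. Asymptotically, Algorithm 2 has the accuracy, confidence and cost of the benchmark in (1), without being told the sample size. Its leading term is half the $4m_0$ evaluations required by simulation at two sample sizes.

The condition on $T_*$ is weak. If $\log n^*$ is Lipschitz in the targets up to jumps of order $(n^*)^{-1/2}$, then $T_*=O(\sqrt\varepsilon+(n^*)^{-1/2})$. It then suffices that $n^*$ grow like some power of $1/\varepsilon_0$.

The interval $[s_0,t_0]$ is a finite-sample confidence interval for $n^*$. To obtain a design that meets $(\alpha,\beta)$ exactly, run the algorithm with targets $(\alpha-2\kappa,\beta-2\kappa)$.

### 5.3 Lower Bounds

Consider procedures that learn about a problem only through the posterior probabilities they evaluate. We say that a procedure *solves* the problem to tolerance $\varepsilon$ if two things hold together with probability at least $2/3$. It returns a design whenever some design meets $(\alpha,\beta)$, and any design it returns meets $(\alpha+\varepsilon,\beta+\varepsilon)$.

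**Theorem 5.** *For each $\varepsilon\le1/1200$ there is a family of ordinary design problems on a window $\{N,\dots,2N\}$ with the following properties. The bound $R(s,t)\le7(t-s)/s$ holds surely, and (C2)–(C3) hold with an absolute constant $B$. For an absolute constant $c>0$, any procedure that solves every problem in the family satisfies the following on at least one of them.*

(a) *It makes at least $c\varepsilon^{-2}$ evaluations in expectation.*

(b) *If it uses a new data set for each evaluation, it makes at least $c\varepsilon^{-3}$ evaluations and visits at least $c\varepsilon^{-2}$ distinct sample sizes in expectation.*

Theorem 5 is proved in Appendix D. With $R$ replaced by the stated bound, Algorithm 1 solves these problems using $O(\varepsilon^{-2}\log^6(1/\varepsilon))$ evaluations. The gap between the exponents 2 and 3 is thus due entirely to reusing data streams. Part (b) also shows that independent simulations at a bounded number of sample sizes cannot give our guarantee, however many repetitions are used.

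## 6 Discussion

We have shown that the design of a posterior analysis can be certified in any model. Under (C1)–(C3) and for a well-conditioned optimum, the search over sample sizes adds asymptotically nothing to the cost of simulation. Hagar and Stevens (2024) identified sequential analyses, multiple comparisons and hierarchical models without a BvM theorem as directions for further work. The guarantee in Theorem 2 covers all three.

Several limitations remain. We treat posterior expectations as exact, so Markov chain Monte Carlo error requires a separate analysis. The constants and the power of the logarithm were chosen to keep the proofs short. We report no numerical study, and we do not claim that the algorithm as stated is faster than two-point interpolation at conventional tolerances. Under misspecification the guarantee remains valid, but $\rho_n$ need not vanish, so the cost can be large. Finally, we have fixed $\Psi_0$ and $\Psi_1$. Efficient exploration of the design priors would require further ideas.

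## Appendix A: Proofs for Section 3

### A.1 Proof of Theorem 1

Condition on $\mathcal F_s$ and write $R=R(s,t)$. Let $y=(W_{s+1},\dots,W_{s'})$ and $y'=(W_{s'+1},\dots,W_{t'})$. Put $m(y)=\int f_\eta(y)\,\Pi_s(d\eta)$ and $\psi(\eta\mid y)=f_\eta(y)/m(y)$, with $\psi=1$ where $m(y)=0$. Then $\psi$ is the density of $\Pi_{s'}$ with respect to $\Pi_s$. Marginalization cannot increase Hellinger distance, so $R(s,s')\le R(s,t')\le R$.

(a) Regard $v(\eta)=\{f_\eta(y)/f^+(y)\}^{1/2}$ as an element of $L^2(\Pi_s)$. Since $v/\|v\|=\sqrt\psi$, the number $A=\langle1,v/\|v\|\rangle$ is the Hellinger affinity of $\Pi_s$ and $\Pi_{s'}$. Their squared total variation distance is at most $1-A^2$. This is the squared distance from $1$ to the line spanned by $v$, so it is at most $\|v-1\|^2$. Integrating against $f^+(y)$ gives at most $R(s,s')$.

(b) Consider four densities for $(\eta,y,y')$, with $\Pi_s$ as the base measure for $\eta$:
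$$a_1=f^+(y)\psi(\eta\mid y)f_\eta(y'\mid y),\qquad a_2=m(y)\psi(\eta\mid y)f_\eta(y'\mid y)=f_\eta(y,y'),$$
$$a_3=f^+(y)f^+(y'\mid y),\qquad a_4=f^+(y)\psi(\eta\mid y)f^+(y'\mid y).$$
The conditional expectation in (b) equals $h^2(a_1,a_4)$.

We have $h^2(a_2,a_3)=R(s,t')\le R$. The $y$-marginals of these two densities are $m$ and $f^+$, so $h(a_1,a_2)=h(f^+,m)\le\sqrt R$. Working with densities of $(\eta,y)$,
$$h(a_3,a_4)=h(f^+,f^+\psi)\le h(f^+,m\psi)+h(m\psi,f^+\psi)\le2\sqrt R.$$
The triangle inequality gives $h(a_1,a_4)\le4\sqrt R$. ∎

### A.2 Proof of Proposition 1

Condition on $\eta^+$. Let $r^2=L_0/n$, $d^2=\{4L_0+\log(n/a^3)\}/n$ and $\mathcal L_n(\eta)=\prod_{i\le n}f_\eta(W_i)/f^+(W_i)$. Partition $S=\{\eta:h(f_\eta,f^+)\ge d+2r\}$ into at most $e^{L_0}$ pieces, each contained in a ball of radius $r$.

Hellinger balls are convex. Every mixture over a piece is therefore at distance at least $d$ from $f^+$ and has affinity at most $1-d^2/2$ with it. The ratio of successive integrals of $\mathcal L_i$ over a piece is such a mixture divided by $f^+$, evaluated at the new observation. Iterating conditional expectations and summing over the pieces gives
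$$E\Big(\int_S\mathcal L_n\,d\Pi\Big)^{1/2}\le e^{L_0-nd^2/2}.$$
Hence $\int_S\mathcal L_n\,d\Pi\le a^{-2}e^{2L_0-nd^2}$ except with probability $a$.

On the $\chi^2$ neighbourhood, $E\mathcal L_n^{-1}\le(1+L_0/n)^n\le e^{L_0}$. Jensen's and Markov's inequalities give $\int\mathcal L_n\,d\Pi\ge ae^{-2L_0}$ except with probability $a$. Outside the two exceptional events, $\Pi_n(S)\le1/n$. Therefore $\rho_n\le(d+2r)^2+2/n\le2d^2+8r^2+2/n$. ∎

## Appendix B: Proof of Theorem 2

Fix $j$ and a path $I_0\supset\dots\supset I_\ell=I$. Condition on the earlier stages of the algorithm, so that the sets and constants along the path are fixed. Abbreviate $c_i=c_j(I_i)$, $x_i=x_{I_i}$ and $\pi_{g,i}=\pi_g(I_i,\Gamma_{I_i})$.

**Lemma 1.** *For $\gamma\in\Gamma_I$, the means of $Y_I(\gamma)$, $Z_I(\gamma)$ and $X_I$ are $F_{j,s_\ell}(\gamma)-F_{j,s_0}(\gamma)$, $Ez_I(\gamma)$ and $Ex_I$. If $c_i\ge Ex_i$ for all $i<\ell$, then each has second moment at most $69G^2\ell$.*

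*Proof.* Given the stream, $E\omega_k=1$, which yields the means. Also, $E\omega_a\omega_b=1/q_{\min(a,b)}$ given the stream. With $1/q_{-1}=0$, it follows that
$$EY_I(\gamma)^2=\sum_{i<\ell}E\left[\Big(\frac1{q_i}-\frac1{q_{i-1}}\Big)\{D_{s_\ell}(\gamma)-D_{s_i}(\gamma)\}^2\right].$$
The definition of $q_i$ gives $0\le1/q_i-1/q_{i-1}\le1/(c_ix_i)$.

Put $x_{g,i}=\max\{\varepsilon,\sqrt{\pi_{g,i}}\}\le x_i$. This variable is measurable with respect to $\mathcal G_{g,i}=\mathcal F_{\lceil\tau_gs_i\rceil}$, and
$$E\frac{\pi_{g,i}}{c_ix_{g,i}}\le\frac{Ex_i}{c_i}\le1.\tag{4}$$
The two decisions can differ only if one of the $G$ indicators differs. For the $g$th indicator, replace $x_i$ by $x_{g,i}$, condition on $\mathcal G_{g,i}$, and apply (2) and (4). This gives $EY_I(\gamma)^2\le G\ell$.

For the other two statistics, we first show that
$$E[\pi_{g,\ell}\mid\mathcal G_{g,i}]\le68\pi_{g,i}.\tag{5}$$
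This is trivial if $\pi_{g,i}=1$, and it follows from Theorem 1(b) if $R_g(I_i)=0$. Otherwise, $\pi_{g,i}=R_g(I_i)/d^2$, where $d=\operatorname{dist}(p_{g,s_i},u_g(\Gamma_{I_i}))>0$. By Theorem 1(a), the event $|p_{g,s_\ell}-p_{g,s_i}|>d/2$ has conditional probability at most $4\pi_{g,i}$. Off that event, $\Gamma_I\subseteq\Gamma_{I_i}$ implies $\pi_{g,\ell}\le4R_g(I)/d^2$. By Theorem 1(b), this bound has conditional mean at most $64\pi_{g,i}$. This proves (5).

Since $1/q_{\ell-1}\le\sum_{i<\ell}1/(c_ix_{g,i})$, inequalities (4) and (5) give $E[\pi_{g,\ell}/q_{\ell-1}]\le68\ell$. Since $x_i\ge\varepsilon$ and $c_i\ge\varepsilon$, we also have $\varepsilon^2/q_{\ell-1}\le1$. The lemma now follows from
$$z_I(\gamma)^2\le G\sum_g\pi_{g,\ell},\qquad x_I^2\le\varepsilon^2+\sum_g\pi_{g,\ell}.\qquad∎$$

**The event $\mathcal E$.** Let $\mathcal E$ be the event that all of the following hold:

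- the estimates in Step 1 are within $\varepsilon_0$ of their means;
- the averages in Step 2 are within a factor 2 of their means;
- every median in Step 3 is within $\varepsilon$ of the mean in Lemma 1.

The first requirement fails with probability at most $\delta_0$ by the DKW inequality. Since $\varepsilon\le x_{I_0}\le1$, multiplicative Chernoff bounds show that the second fails with probability at most $\delta/2$.

Suppose no failure has occurred before level $\ell$. Because $Ex_I\ge\varepsilon$, all constants assigned so far satisfy
$$E_{Q_j}x_I\le c_j(I)\le4E_{Q_j}x_I.\tag{6}$$
Lemma 1 therefore applies. By Chebyshev's inequality, each group mean errs by more than $\varepsilon$ with probability at most $1/4$. By Hoeffding's inequality, the median of $k$ groups does so with probability at most $e^{-k/8}\le\delta/(12\cdot4^\ell|\Gamma|)$. At most $6\cdot2^\ell|\Gamma|$ medians are computed at level $\ell$. Summing over levels adds at most $\delta/2$, so $\mathcal E$ has the stated probability.

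**Correctness on $\mathcal E$.** By (3), for every node $I$ treated in Step 3, all $n\in I$ and all $\gamma\in\Gamma_I$,
$$|F_{j,n}(\gamma)-\hat F_j(I,\gamma)|\le\varepsilon_0+2\varepsilon+\hat Z_j(\gamma).\tag{7}$$
A discarded $\gamma$ thus either has $F_{0,n}(\gamma)>\alpha$ or exceeds some $\gamma'$ with $F_{0,n}(\gamma')\le\alpha$. In neither case can it equal $\gamma_n(\alpha)$. By induction, the leaf containing $n$ retains $\gamma_n(\alpha)$ whenever that value is finite.

At a leaf with nonempty $\Gamma_I$, the error in (7) is at most $\kappa$. The same is true if the root is a leaf. A finite $\gamma_n(\alpha)$ therefore passes the test in Step 4, so $\hat\gamma_n\le\gamma_n(\alpha)$. The other two claims follow from the same error bound and are trivial when $\hat\gamma_n=\infty$. Finally, $\gamma_n(\alpha+2\kappa)\le\hat\gamma_n\le\gamma_n(\alpha)$ gives the bounds on $\hat P_n$. ∎

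## Appendix C: Proofs of the Cost Bounds

Throughout, $\lesssim$ hides constants that depend only on $G$ and $B$.

### C.1 Proof of Theorem 3

We may assume $s_0<t_0$, since otherwise $M=0$. Let $y_\ell=(LT2^{-\ell})^{1/2}$. A level-$\ell$ node $I=\{s,\dots,t\}$ with $s<t$ satisfies $L/s\le L(t-s)/s\le y_\ell^2$.

**Bounds at one node.** Put $d=|p_{g,s}-u_g(\gamma)|$. Condition (C2) gives
$$E\min\{1,y_\ell^2/d^2\}=\int_0^1Q_j(d\le y_\ell/\sqrt v)\,dv\le3By_\ell.$$
Together with (C1), this yields
$$Ez_I(\gamma)\le\varepsilon/2+3GBy_\ell.\tag{8}$$

Now put $d=\operatorname{dist}(p_{g,s},u_g(\Gamma_I))$. Apply (C2) once at the largest element of $\Gamma_I$ and once at another element, if there is one. This gives $Q_j(d\le a)\le B\{2a+w(\Gamma_I)+2y_\ell\}$. Hence
$$E\min\{1,y_\ell/d\}\le\varepsilon+\int_\varepsilon^1Q_j(d\le y_\ell/v)\,dv\lesssim\varepsilon+w(\Gamma_I)+\Lambda y_\ell.$$
Using (C1) again,
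$$Ex_I\lesssim\varepsilon+w(\Gamma_I)+\Lambda y_\ell.\tag{9}$$

**Depth of the tree.** Suppose no failure has occurred through level $\ell\ge1$, and let $I$ be an internal node at that level. Some $\hat Z_j(\gamma)$ exceeds $2\varepsilon$, so $E_{Q_j}z_I(\gamma)>\varepsilon$. By (8), $\varepsilon<6GBy_\ell$. The tree therefore has $O(\Lambda)$ levels.

**Width of the candidate sets.** At such a node, (8) and $\varepsilon_0\le\Lambda\varepsilon$ give $r(\gamma)\lesssim\Lambda y_\ell$. Every survivor other than the largest satisfies $|\hat F_0(I,\gamma)-\alpha|\le r(\gamma)$, and hence $|F_{0,s}(\gamma)-\alpha|\lesssim\Lambda y_\ell$. By (C3), each child $I'$ has $w(\Gamma_{I'})\lesssim\Lambda y_\ell$.

It follows from (9) that internal nodes at levels $\ell\ge2$ have $Ex_I\lesssim\Lambda y_\ell$. Internal nodes at levels 0 and 1 have
$$Ex_I\lesssim a_0:=\varepsilon+w(\Gamma_{I_0})+\Lambda\sqrt{LT}.$$

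**Number of evaluations.** By (6), a replicate evaluates the root with probability at most $4Ex_{I_0}$. It evaluates the children of $I$ with probability at most $c_j(I)Ex_I\le4(Ex_I)^2$. Since $x_I\le1$, its expected number of evaluations is
$$\lesssim a_0+\sum_{2\le\ell\lesssim\Lambda}2^\ell\Lambda^2y_\ell^2\lesssim a_0+\Lambda^3LT.$$

This bound holds at each level conditionally on the past, provided that no earlier failure has occurred. The number of replicates over all levels is $O(\Lambda^3\varepsilon^{-2})$, and Step 2 uses $O(\Lambda/\varepsilon)$ evaluations. Multiplying these bounds proves the theorem. ∎

### C.2 Proof of Theorem 4

Let $\mathcal E_*$ be the event that all $2K+1$ runs succeed. Each coarse run has error bound $5\sqrt\varepsilon=\lambda/2$ in place of $\kappa$. When the coarse runs succeed, Theorem 2 gives
$$\hat\gamma'_n\le\gamma_n(\alpha)\le\hat\gamma''_n\le\gamma_n(\alpha-\lambda).$$
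The hypothesis on $\Gamma_{I_0}$ is therefore satisfied in the final run. The total failure probability is at most $\delta_0+(4K+1)\delta\le(1+\varepsilon)\delta_0$.

Theorem 2 also gives the following implications:

- $P_n(\alpha)\ge1-\beta$ implies $\hat P'_n\ge1-\beta-\lambda/2$, which implies $P_n(\alpha+\lambda)\ge1-\beta-\lambda$;
- $P_n(\alpha-\lambda)\ge1-\beta+\lambda$ implies $\hat P''_n\ge1-\beta+\lambda/2$, which implies $P_n(\alpha)\ge1-\beta$.

Thus, when $n^*(\alpha,\beta)$ is finite,
$$n^*(\alpha+\lambda,\beta+\lambda)\le s_0\le n^*(\alpha,\beta)\le t_0\le n^*(\alpha-\lambda,\beta-\lambda).$$
Applying Theorem 2 to the final run proves the claims about the returned design. The display also shows that $T\le T_*$.

It remains to bound $w(\Gamma_{I_0})$ when $s_0<t_0$. Let $\gamma$ be any element of $\Gamma_{I_0}$ other than the largest. There are $n,n'\in I_0$ with $\hat\gamma'_n\le\gamma<\hat\gamma''_{n'}$. Hence $F_{0,n}(\gamma)\le\alpha+\lambda$ and $F_{0,n'}(\gamma)>\alpha-\lambda$. By (3) and (8) at the root,
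$$|F_{0,s_0}(\gamma)-\alpha|\lesssim\sqrt\varepsilon+\sqrt{LT}.$$
Condition (C3) then gives $w(\Gamma_{I_0})\lesssim\sqrt\varepsilon+\sqrt{LT}$.

By Theorem 3, the coarse runs contribute $O(KL\Lambda_*^6/\varepsilon)$ to the expected cost on $\mathcal E_*$. The final run contributes $2m_0$ and the remaining terms in the stated bound. In the limiting regime, that bound is $o(m_0)$, and Markov's inequality completes the proof. ∎

## Appendix D: Proof of Theorem 5

**The baseline problem.** Let $b=60\varepsilon\le1/20$ and $N=2\lfloor1/(2b^2)\rfloor$. Given the past, let $W_i\sim\mathcal N(\theta\sigma_i^2,\sigma_i^2)$. Take $\sigma_1=1$, $\sigma_i=b$ for even $i\in(N,2N]$, and $\sigma_i=0$ otherwise. The prior gives equal mass to $\theta=\pm1/2$, and $H_1$ is $\theta>-1/4$. The logit of the posterior probability is then $S_n=\sum_{i\le n}W_i$.

Take $\Gamma=\{1/2\}$, $\alpha=0.05$ and $\beta=1/2-2\varepsilon$. Let $Q_0$ use $\theta=-2$ and $Q_1$ use $\theta=0$. Here $S_n\sim\mathcal N(\theta v_n,v_n)$ with $1\le v_n\le3/2$. Power is $1/2$ at every $n$, so a correct procedure must return no design.

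**Perturbed problems.** For each of the $N/2$ odd integers $\nu\in(N,2N)$, modify both the analysis model and the data generation processes as follows. Interchange $\sigma_\nu$ and $\sigma_{\nu+1}$ on the event $S_{\nu-1}\in[-b,0)$. The logit is still $S_n$, and its law is unchanged for every $n\ne\nu$.

Under $Q_1$, the density of $S_{\nu-1}$ exceeds $0.23$ on $[-b,0)$, and the early increment exceeds $b$ with probability above $0.15$. Power at $\nu$ is therefore at least $1/2+b/30=1-\beta$. The type I error rate is at most $\Phi(-2)+0.4b<0.05$. A correct procedure must return a design.

We also include the baseline problem with $Q_1$ changed to $\theta=6\varepsilon$. Its power is at least $\Phi(6\varepsilon)\ge1-\beta$, so it too requires a design.

**Verification of the conditions.** Squared Hellinger distance is at most Kullback–Leibler divergence. For $N\le s\le t\le2N$, this gives
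$$R(s,t)\le\tfrac12(5/2)^2b^2(t-s)\le7(t-s)/s.$$
Every $S_n$ has density at most $2/\sqrt{2\pi}$, which implies (C2). Condition (C3) is vacuous.

**Proof of (a).** Compare the baseline with the problem having $\theta=6\varepsilon$, and reveal the whole stream whenever the procedure first uses it. Each stream contributes Kullback–Leibler divergence at most $27\varepsilon^2$. The laws of the procedure's output in the two problems are at least $1/3$ apart in total variation. The chain rule and Pinsker's inequality show that the expected number of streams under the baseline is at least $2/(243\varepsilon^2)$.

**Proof of (b).** Couple the runs on the baseline problem and on problem $\nu$. Evaluations at $n\ne\nu$ can be made identical. Evaluations at $\nu$ can be coupled to differ only when $S_{\nu-1}\in[-b,0)$, which has probability at most $b$.

Let $M_\nu$ count the evaluations at $\nu$ under the baseline. The two runs must differ with probability at least $1/3$. Hence $b\,EM_\nu\ge1/3$ and $\Pr(M_\nu\ge1)\ge1/3$. Summing over $\nu$ gives at least $N/(6b)$ evaluations and $N/6$ distinct sample sizes in expectation. These quantities have orders $\varepsilon^{-3}$ and $\varepsilon^{-2}$. ∎

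## References

Chen, T. (2026). Local inverse design by adaptive root-finding for simulation-based study planning. arXiv:2612.38527.

Elfverson, D., F. Hellman, and A. Målqvist (2016). A multilevel Monte Carlo method for computing failure probabilities. *SIAM/ASA Journal on Uncertainty Quantification* 4.

Gandy, A. and P. Rubin-Delanchy (2013). An algorithm to compute the power of Monte Carlo tests with guaranteed precision. *Annals of Statistics* 41.

Ghosal, S., J. K. Ghosh, and A. W. van der Vaart (2000). Convergence rates of posterior distributions. *Annals of Statistics* 28.

Giles, M. B. (2008). Multilevel Monte Carlo path simulation. *Operations Research* 56.

Golchi, S. and J. Willard (2023). Estimating the sampling distribution of posterior decision summaries in Bayesian clinical trials. arXiv:2306.09151.

Hagar, L. and S. Golchi (2025). Design of Bayesian clinical trials with clustered data. Preprint.

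Hagar, L., S. Golchi, and M. B. Klein (2025). Sequential design with posterior and posterior predictive probabilities. Preprint.

Hagar, L. and N. T. Stevens (2024). An economical approach to design posterior analyses. arXiv:2411.13748.

Haji-Ali, A.-L., J. Spence, and A. Teckentrup (2022). Adaptive multilevel Monte Carlo for probabilities. *SIAM Journal on Numerical Analysis* 60.

Heinrich, S. (2001). Multilevel Monte Carlo methods. In *Large-Scale Scientific Computing*, Lecture Notes in Computer Science 2179.

Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Annals of Probability* 18.

McLeish, D. (2011). A general method for debiasing a Monte Carlo estimator. *Monte Carlo Methods and Applications* 17.

Rhee, C.-H. and P. W. Glynn (2015). Unbiased estimation with square root convergence for SDE models. *Operations Research* 63.

Sarkar, S. and S. Baichoo (2026). Cheap to draw, expensive to trust: Certifying test-time scaling curves. arXiv:2609.40190.

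Stuart, A. M. (2010). Inverse problems: A Bayesian perspective. *Acta Numerica* 19.

Walker, S. (2004). New approaches to Bayesian consistency. *Annals of Statistics* 32.

Wang, F. and A. E. Gelfand (2002). A simulation-based approach to Bayesian sample size determination for performance under a given model and for separating models. *Statistical Science* 17.

Wilson, D. T., et al. (2021). Efficient and flexible simulation-based sample size determination for clinical trials with multiple design parameters. *Statistical Methods in Medical Research* 30.

Zhao, R. (2026). Naive and honest critical values for simulation-based tests with nuisance parameters. arXiv:2612.03703.
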